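\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Phibf}{\mathbf{\Phi}}
\newcommand{\Dbf}{\mathbf{D}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\cbf}{\mathbf{c}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\fbf}{\mathbf{f}}
\newcommand{\gbf}{\mathbf{g}}
\newcommand{\hbf}{\mathbf{h}}
\newcommand{\pbf}{\mathbf{p}}
\newcommand{\qbf}{\mathbf{q}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\wbf}{\mathbf{w}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\ybf}{\mathbf{y}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\zebf}{\mathbf{0}}
\newcommand{\Rnum}{\mathbb{R}}
\newcommand{\Dt}{\widetilde{\mathbf{D}}}
\newcommand{\Dc}{\bar{\mathbf{D}}}
\newcommand{\Bt}{\widetilde{B}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{Error Bounds for General-dual-based $\ell_1$-analysis\\ via a Rounding Inequality}
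\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Mi and Li proved that $\ell_1$-analysis recovers a signal stably with any dual frame as the analysis operator, under a condition on the $\Dbf$-RIP constants and the frame bounds. Their proof partitions the error into blocks and sub-blocks and applies the Shifting Inequality to each block. This article gives a shorter, self-contained proof. We round the coefficients of the error to a single sparse vector, and estimate the rounding error by expanding one square. No block partition, Shifting Inequality or convex decomposition is needed. The argument gives the original theorem with the same constants and for a wider range of parameters. It also weakens their sufficient condition for the canonical dual frame.

\medskip
\noindent{\bf Keywords:} Compressed sensing, $\ell_1$-analysis, frames, dual frames, $\Dbf$-RIP, sparse approximation.
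\end{abstract}

\section{Introduction}

In compressed sensing, a signal $\fbf\in\Rnum^n$ is to be estimated from data
\begin{equation}\label{model}
\ybf=\Phibf\fbf+\zbf,\qquad \|\zbf\|_2\le\epsilon,
\end{equation}
where the matrix $\Phibf\in\Rnum^{m\times n}$ has far fewer rows than columns. Many signals are best described in a redundant frame $\Dbf\in\Rnum^{n\times d}$. Each dual frame $\Dt$ of $\Dbf$ supplies coefficients $\Dt^*\fbf$ for such a signal, and the \textit{general-dual-based $\ell_1$-analysis} of Liu, Mi and Li \cite{LML} minimizes their $\ell_1$ norm subject to the data:
\begin{equation}\label{program}
\hat{\fbf}\in\underset{\gbf\in\Rnum^n}{\mathrm{argmin}}\ \|\Dt^*\gbf\|_1
\quad s.t.\quad \|\ybf-\Phibf\gbf\|_2\le\epsilon .
\end{equation}

Cand\`es, Eldar, Needell and Randall \cite{CENR} introduced the $\Dbf$-RIP constants $\delta_k$ (see \eqref{drip}) and analyzed \eqref{program} when $\Dt=\Dbf$ is a Parseval frame. The main theorem of \cite{LML} covers all frames and all duals. Let $B$ and $\Bt$ be the upper frame bounds of $\Dbf$ and $\Dt$. The theorem gives the estimate
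\begin{equation}\label{bound}
\|\hat{\fbf}-\fbf\|_2\le C_0\cdot\epsilon+C_1\cdot\frac{\|\Dt^*\fbf-(\Dt^*\fbf)_s\|_1}{\sqrt s}
\end{equation}
whenever
\begin{equation}\label{cond}
\Big(1-\sqrt{\rho B\Bt}\Big)^2\cdot\delta_{s+a}+\rho B\Bt\cdot\delta_b<1-2\sqrt{\rho B\Bt},
\end{equation}
where $a$ and $b$ are positive integers and
\begin{equation}\label{oldrange}
0<b-a\le 3a,\qquad \rho=s/b .
\end{equation}

The difficulty is that the $\Dbf$-RIP concerns sparse vectors, while the error $\fbf-\hat{\fbf}$ need not be sparse. One way around this is the block decomposition of \cite{CRT}. In \cite{LML}, the tail of the error coefficients is sorted and cut into one block of length $a$ followed by blocks of length $b$, each of which is cut again in two. The Shifting Inequality of Cai, Wang and Xu \cite{CWXshift} (see also \cite{Foucart}), quoted without proof, compares each block with a shifted one, and the resulting estimates are summed. The norm inequality of \cite{CWXnew} can serve the same purpose, but it also needs the blocks, a telescoping sum and a proof of its own.

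A second way, due to Cai and Zhang \cite{CZ} and to Xu and Xu \cite{XX}, writes the tail as a convex combination of sparse vectors and averages a quadratic identity over them. In \cite{CZ} the decomposition is constructed by induction on the support. Baker \cite{Baker} used this method to obtain the condition $\delta_{2s}<2/3$ for Parseval frames. His proof uses $\Dbf\Dbf^*=\Ibf$ and does not treat other duals.

In this article, we show that the tail need not be decomposed in either way. After scaling, we round its entries toward zero and add a correction of $\pm\frac12$ in a few coordinates. The correction is chosen so that, in the squared error, the cross term cancels the only term that is not sparse. This gives Lemma~\ref{lem}, and \eqref{bound} then follows from one application of the lower $\Dbf$-RIP inequality. The restriction \eqref{oldrange} relaxes to $b\ge a$ and $\rho\ge s/(4a)$, so no $\Dbf$-RIP constant of order above $s+a$ is required.

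Several ingredients come from earlier work. The cone and tube constraints in Step~1 below, and the plan of comparing the error with a sparse vector, are those of \cite{CRT,CENR,LML}. The factor $\frac12$ appears in the identity of \cite{CZ} and, in the form closest to ours, in \cite{Baker}, where half of each vector of the convex decomposition is added to the leading coefficients. Our correction maximizes one linear functional over the polytope of \cite{CZ,XX}. Lemma~\ref{lem} is also a relative of Maurey's approximation lemma \cite{Pisier}, whose sampling method was used in \cite{RZ,Oliveira} to pass from sparse vectors to cones. Our contribution is the direct rounding construction and its application to general duals.

Section~\ref{sec2} fixes the notation and proves the rounding inequality. Section~\ref{sec3} derives the error bound, first for an arbitrary dual frame and then for the canonical one. Section~\ref{sec4} concludes.

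\section{Preliminaries}\label{sec2}

\subsection{Notation for Compressed Sensing}

A vector is \textit{$k$-sparse} if at most $k$ of its entries are nonzero. For $\xbf\in\Rnum^d$ and $T\subseteq\{1,\dots,d\}$, the vector $\xbf_T\in\Rnum^d$ agrees with $\xbf$ on $T$ and vanishes on the complement $T^c$. We fix $1\le s\le d$, and write $(\xbf)_s$ for $\xbf_T$ when $T$ indexes $s$ entries of largest magnitude. Ties are broken arbitrarily, and ${}^*$ is the transpose.

A number $\delta_k\ge0$ is a \textit{$\Dbf$-RIP constant} of order $k$ for $\Phibf$ \cite{CENR} if
\begin{equation}\label{drip}
(1-\delta_k)\|\Dbf\qbf\|_2^2\le\|\Phibf\Dbf\qbf\|_2^2\le(1+\delta_k)\|\Dbf\qbf\|_2^2
\quad\text{for all $k$-sparse }\qbf\in\Rnum^d .
\end{equation}
A constant of order $k$ is also valid for every smaller order.

\subsection{Notation for Frames}

The matrix $\Dbf\in\Rnum^{n\times d}$ is a \textit{frame} with bounds $0<A\le B<\infty$ if
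\[
A\|\gbf\|_2^2\le\|\Dbf^*\gbf\|_2^2\le B\|\gbf\|_2^2\quad\text{for all }\gbf\in\Rnum^n .
\]
In particular, $\Dbf$ and $\Dbf^*$ have operator norm at most $\sqrt B$. A frame $\Dt$ is a \textit{dual} of $\Dbf$ if $\Dbf\Dt^*=\Ibf$. The \textit{canonical dual} $\Dc=(\Dbf\Dbf^*)^{-1}\Dbf$ has upper frame bound $1/A$, and $\Pbf=\Ibf-\Dc^*\Dbf$ projects orthogonally onto $\ker\Dbf$.

\subsection{The Rounding Inequality}

The following lemma is the only tool we use.

\begin{Lemma}[Rounding Inequality]\label{lem}
Let $a$ be a positive integer, and let $\Mbf$ be a real matrix with $d$ columns such that $\|\Mbf\qbf\|_2\le L\|\qbf\|_2$ for all $a$-sparse $\qbf$. Then for every $\xbf\in\Rnum^d$ there is an $a$-sparse $\ubf\in\Rnum^d$ with
\begin{equation}\label{rounding}
\|\Mbf(\xbf-\ubf)\|_2\le\frac{L\|\xbf\|_1}{2\sqrt a}.
\end{equation}
\end{Lemma}

\begin{proof}
We may assume $\xbf\ne\zebf$ and scale so that $\|\xbf\|_1=a$. Round each entry toward zero to get an integer vector $\pbf$, and put $\vbf=\xbf-\pbf$. Then $|v_i|<1$ for all $i$, and $k=\|\vbf\|_1=a-\|\pbf\|_1$ is an integer, at most $\min(a,d)$.

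Let $\wbf=\Mbf^*\Mbf\vbf$. Put $q_i=\mathrm{sign}(w_i)$ at the $k$ coordinates where $|w_i|$ is largest, and $q_i=0$ elsewhere. The weights $|v_i|$ lie in $[0,1]$ and add up to $k$, so $\sum_i|w_i||v_i|$ is at most the sum of the $k$ largest $|w_i|$. Hence $\langle\wbf,\vbf\rangle\le\langle\wbf,\qbf\rangle$.

The vector $\ubf=\pbf+\frac12\qbf$ has at most $\|\pbf\|_1+k=a$ nonzero entries. Since $\xbf-\ubf=\vbf-\frac12\qbf$ and $\qbf$ is $a$-sparse,
\[
\|\Mbf(\xbf-\ubf)\|_2^2
=\langle\wbf,\vbf\rangle-\langle\wbf,\qbf\rangle+\tfrac14\|\Mbf\qbf\|_2^2
\le\tfrac14\|\Mbf\qbf\|_2^2\le\tfrac14L^2a. \qedhere
\]
\end{proof}

\noindent{\bf Remark 1:}\ For $\Mbf=\Ibf$, \eqref{rounding} is the known bound on best $a$-term approximation \cite[Theorem~2.5]{FR}. A vector with $2a$ equal nonzero entries shows that the factor $\frac12$ cannot be lowered.

\section{Recovery Conditions for General-dual-based $\ell_1$-analysis}\label{sec3}

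We prove two results under the model \eqref{model}. The first contains the main theorem of \cite{LML}. The second contains its refinement for the canonical dual.

\subsection{The Case of an Arbitrary Dual Frame}

\begin{Theorem}\label{thm1}
Let $\Dbf$ be a frame of $\Rnum^n$ and $\Dt$ any dual of $\Dbf$, with upper frame bounds $B$ and $\Bt$. Suppose that \eqref{cond} holds for some integers $b\ge a\ge1$ and some real $\rho\ge s/(4a)$. Set
\[
\alpha=\sqrt{1-\delta_{s+a}},\qquad \beta=\sqrt{1+\delta_b},\qquad
K=\alpha-(\alpha+\beta)\sqrt{\rho B\Bt}.
\]
Then $K>0$, and every solution $\hat{\fbf}$ of \eqref{program} satisfies \eqref{bound} with
\[
C_0=\frac2K,\qquad C_1=\frac{2(\alpha+\beta)\sqrt{\rho B}}{K}.
\]
\end{Theorem}

\begin{proof}
With $t=\sqrt{\rho B\Bt}$, condition \eqref{cond} forces $t<\frac12$ and rearranges to $t^2(1+\delta_b)<(1-t)^2(1-\delta_{s+a})$. Thus $\delta_{s+a}<1$ and $K=(1-t)\alpha-t\beta>0$.

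Let $\hbf=\fbf-\hat{\fbf}$ and $\xbf=\Dt^*\hbf$, so that $\hbf=\Dbf\xbf$. Let $T$ index $s$ entries of $\Dt^*\fbf$ of largest magnitude, and put $\eta=2\|(\Dt^*\fbf)_{T^c}\|_1/\sqrt s$.

\smallskip
\noindent\textbf{Step 1: The tube and cone constraints.}
Both $\fbf$ and $\hat{\fbf}$ are feasible, so $\|\Phibf\hbf\|_2\le2\epsilon$. Minimality of $\hat{\fbf}$ gives
\[
\|\Dt^*\fbf\|_1\ge\|\Dt^*\fbf-\xbf\|_1
\ge\|(\Dt^*\fbf)_T\|_1-\|\xbf_T\|_1+\|\xbf_{T^c}\|_1-\|(\Dt^*\fbf)_{T^c}\|_1 ,
\]
that is, $\|\xbf_{T^c}\|_1\le\|\xbf_T\|_1+\sqrt s\,\eta$. As $\|\xbf_T\|_1\le\sqrt s\,\|\xbf_T\|_2$ and $s\le4a\rho$, we get
\begin{equation}\label{cone}
\frac{\|\xbf_{T^c}\|_1}{2\sqrt a}\le\sqrt\rho\,\big(\|\xbf_T\|_2+\eta\big).
\end{equation}

\noindent\textbf{Step 2: Round the tail.}
Consider the matrix
\[
\Mbf=\begin{bmatrix}\alpha^{1/2}\,\Dbf\\ \beta^{-1/2}\,\Phibf\Dbf\end{bmatrix}.
\]
Since $a\le b$, every $a$-sparse $\qbf$ satisfies $\|\Mbf\qbf\|_2^2\le(\alpha+\beta)\|\Dbf\qbf\|_2^2\le(\alpha+\beta)B\|\qbf\|_2^2$. By Lemma~\ref{lem} and \eqref{cone}, we can write $\xbf_{T^c}=\ubf+\ebf$, where $\ubf$ is $a$-sparse and
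\begin{equation}\label{small}
\|\Mbf\ebf\|_2\le\sqrt{(\alpha+\beta)\rho B}\,\big(\|\xbf_T\|_2+\eta\big).
\end{equation}

\noindent\textbf{Step 3: Apply the lower $\Dbf$-RIP inequality.}
We have $\hbf-\Dbf\ebf=\Dbf(\xbf_T+\ubf)$, and $\xbf_T+\ubf$ is $(s+a)$-sparse. Therefore
\begin{align*}
\alpha\|\hbf\|_2
&\le\alpha\|\hbf-\Dbf\ebf\|_2+\alpha\|\Dbf\ebf\|_2\\
&\le\|\Phibf\hbf\|_2+\|\Phibf\Dbf\ebf\|_2+\alpha\|\Dbf\ebf\|_2
&&\text{by \eqref{drip}}\\
&\le2\epsilon+\sqrt{\alpha+\beta}\,\|\Mbf\ebf\|_2
&&\text{by Cauchy--Schwarz in }\Rnum^2\\
&\le2\epsilon+(\alpha+\beta)\sqrt{\rho B}\,\big(\|\xbf_T\|_2+\eta\big)
&&\text{by \eqref{small}.}
\end{align*}
Inserting $\|\xbf_T\|_2\le\sqrt{\Bt}\,\|\hbf\|_2$ gives $K\|\hbf\|_2\le2\epsilon+(\alpha+\beta)\sqrt{\rho B}\,\eta$, which is \eqref{bound}.
\end{proof}

\noindent{\bf Remark 2:}\ Theorem~1 of \cite{LML} is a special case. Indeed, \eqref{oldrange} says that $a<b\le4a$, and then $\rho=s/b\ge s/(4a)$. For these parameters, $C_0$ and $C_1$ are exactly the constants obtained in the proof in \cite{LML}.

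\medskip
\noindent{\bf Remark 3:}\ In \eqref{oldrange}, a small $\rho$ must be paid for with a $\Dbf$-RIP constant of high order $b$. Theorem~\ref{thm1} allows $b=a$ and $\rho=s/(4a)$ together. For example, $a=b=7s$ and $\rho=1/28$ give the sufficient conditions $\delta_{8s}<0.896$ when $B\Bt=1$, and $\delta_{8s}<0.844$ when $B\Bt=\sqrt2$. The corresponding conditions in \cite[Remark~2]{LML} are $\delta_{8s}<0.5395$ and $\delta_{8s}<0.3104$.

\subsection{A Refinement in the Case of the Canonical Dual Frame}

Canonical coefficients are orthogonal to $\ker\Dbf$. To use this, we apply the same lemma to a different matrix.

\begin{Theorem}\label{thm2}
Let $\Dbf$ be a frame of $\Rnum^n$ with bounds $A\le B$, let $\kappa=B/A$, and take $\Dt=\Dc$. Suppose that
\begin{equation}\label{cond2}
\rho\kappa\,(1+\delta_b)<(1-\rho)(1-\delta_{s+a})
\end{equation}
for some integers $b\ge a\ge1$ and some real $\rho$ with $s/(4a)\le\rho<1$. With $\alpha,\beta$ as in Theorem~\ref{thm1}, set $\theta=\sqrt{\rho(1+\kappa\beta^2/\alpha^2)}$. Then $\theta<1$, and every solution $\hat{\fbf}$ of \eqref{program} satisfies \eqref{bound} with
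\[
C_0=\frac{2(1+\theta)\sqrt\kappa}{(1-\theta)\alpha},\qquad C_1=\frac{4\theta\sqrt B}{1-\theta}.
\]
\end{Theorem}

\begin{proof}
Condition \eqref{cond2} gives $\delta_{s+a}<1$ and rearranges to $\theta<1$. Define $\hbf,\xbf,T,\eta$ as before. Step~1 did not use \eqref{cond}, so it remains valid. Let $\gamma=1/(\alpha\sqrt A)$ and
\[
\Mbf=\begin{bmatrix}\Ibf\\ \gamma\,\Phibf\Dbf\end{bmatrix}.
\]
Then $\|\Mbf\qbf\|_2^2\le(1+\kappa\beta^2/\alpha^2)\|\qbf\|_2^2$ for $a$-sparse $\qbf$. Apply Lemma~\ref{lem} to the columns of $\Mbf$ indexed by $T^c$. This gives $\xbf_{T^c}=\ubf+\ebf$ with $\ubf$ being $a$-sparse and supported in $T^c$. The vector $\cbf=\xbf-\ebf=\xbf_T+\ubf$ is $(s+a)$-sparse and has $\|\cbf\|_2\ge\|\xbf_T\|_2$. So \eqref{rounding} and \eqref{cone} yield
\begin{equation}\label{small2}
\|\ebf\|_2\le\|\Mbf\ebf\|_2\le\theta\big(\|\cbf\|_2+\eta\big).
\end{equation}
Since $\Pbf\xbf=\Pbf\Dc^*\hbf=\zebf$, we have $\Pbf\cbf=-\Pbf\ebf$. Using \eqref{drip} for $\cbf$,
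\[
\|\cbf\|_2^2=\|\Pbf\ebf\|_2^2+\|\Dc^*\Dbf\cbf\|_2^2
\le\|\ebf\|_2^2+\frac1A\|\Dbf\cbf\|_2^2
\le\|\ebf\|_2^2+\gamma^2\|\Phibf\Dbf\ebf-\Phibf\hbf\|_2^2 .
\]
The triangle inequality now gives $\|\cbf\|_2\le\|\Mbf\ebf\|_2+2\gamma\epsilon$, and hence $(1-\theta)\|\cbf\|_2\le2\gamma\epsilon+\theta\eta$ by \eqref{small2}. Using \eqref{small2} once more,
\[
\|\hbf\|_2\le\sqrt B\,\big(\|\cbf\|_2+\|\ebf\|_2\big)
\le\sqrt B\,\big((1+\theta)\|\cbf\|_2+\theta\eta\big)
\le\frac{2\sqrt B}{1-\theta}\big((1+\theta)\gamma\epsilon+\theta\eta\big). \qedhere
\]
\end{proof}

\noindent{\bf Remark 4:}\ The theorem of \cite[Section~3.2]{LML} asserts \eqref{bound}, for some constants $C_0$ and $C_1$, under \eqref{oldrange}, $\rho\kappa<1$ and
\[
\rho\kappa^3(1+\delta_b)<(1-\rho\kappa)^2(1-\delta_{s+a}).
\]
These assumptions imply those of Theorem~\ref{thm2}, because $\kappa\ge1$ and $(1-\rho\kappa)^2\le1-\rho$.

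\medskip
\noindent{\bf Remark 5:}\ For a Parseval frame, the choice $a=b=s$ and $\rho=1/4$ turns \eqref{cond2} into $3\delta_{2s}+\delta_s<2$. Thus $\delta_{2s}<1/2$ suffices, compared with $\delta_{2s}<0.2$ in \cite{LML}. In this special case the threshold $2/3$ of \cite{Baker} remains better.

\section{Conclusions}\label{sec4}

The error bound for general-dual-based $\ell_1$-analysis follows from the cone and tube constraints and one sparse approximation of the error. That approximation is obtained by rounding, and its accuracy is checked by expanding a square. This replaces the two-level partition, the Shifting Inequality and the sums over blocks in the original proof. The main theorem of \cite{LML} is recovered with its constants, and both recovery theorems of that paper hold under weaker hypotheses.

\begin{thebibliography}{99}

\bibitem{LML} Y.~Liu, T.~Mi, and S.~Li, ``Compressed sensing with general frames via optimal-dual-based $\ell_1$-analysis,'' \textit{IEEE Trans. Inf. Theory}, vol.~58, 2012. arXiv:1111.4345.

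\bibitem{CENR} E.~J. Cand\`es, Y.~C. Eldar, D.~Needell, and P.~Randall, ``Compressed sensing with coherent and redundant dictionaries,'' \textit{Appl. Comput. Harmon. Anal.}, vol.~31, pp.~59--73, 2011.

\bibitem{CRT} E.~J. Cand\`es, J.~Romberg, and T.~Tao, ``Stable signal recovery from incomplete and inaccurate measurements,'' \textit{Comm. Pure Appl. Math.}, vol.~59, pp.~1207--1223, 2006.

\bibitem{CWXshift} T.~T. Cai, L.~Wang, and G.~Xu, ``Shifting inequality and recovery of sparse signals,'' \textit{IEEE Trans. Signal Process.}, vol.~58, pp.~1300--1308, 2010.

\bibitem{Foucart} S.~Foucart, ``A note on guaranteed sparse recovery via $\ell_1$-minimization,'' \textit{Appl. Comput. Harmon. Anal.}, vol.~29, pp.~97--103, 2010.

\bibitem{CWXnew} T.~T. Cai, L.~Wang, and G.~Xu, ``New bounds for restricted isometry constants,'' \textit{IEEE Trans. Inf. Theory}, vol.~56, 2010. arXiv:0911.1564.

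\bibitem{CZ} T.~T. Cai and A.~Zhang, ``Sparse representation of a polytope and recovery of sparse signals and low-rank matrices,'' \textit{IEEE Trans. Inf. Theory}, vol.~60, 2014. arXiv:1306.1154.

\bibitem{XX} G.~Xu and Z.~Xu, ``On the $\ell_1$-norm invariant convex $k$-sparse decomposition of signals,'' arXiv:1305.6021, 2013.

\bibitem{Baker} C.~A. Baker, ``A note on sparsification by frames,'' arXiv:1308.5249, version of December 2014.

\bibitem{Pisier} G.~Pisier, ``Remarques sur un r\'esultat non publi\'e de B.~Maurey,'' \textit{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, \'Ecole Polytechnique, 1981.

\bibitem{RZ} M.~Rudelson and S.~Zhou, ``Reconstruction from anisotropic random measurements,'' arXiv:1106.1151, 2011.

\bibitem{Oliveira} R.~I. Oliveira, ``The lower tail of random quadratic forms, with applications to ordinary least squares and restricted eigenvalue properties,'' arXiv:1312.2903, 2013.

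\bibitem{FR} S.~Foucart and H.~Rauhut, \textit{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.

\end{thebibliography}

\end{document}
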